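\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4wide}

\newcommand{\DM}{\mathrm{DM}}
\newcommand{\D}{\mathscr D}
\newcommand{\un}{\mathbf 1}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\renewcommand{\AA}{\mathbf A}
\newcommand{\GG}{\mathbf G_m}
\newcommand{\dd}{\mathbf d}
\newcommand{\AK}{\mathrm{AK}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
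\newtheorem{num}[thm]{}

\title[Divisibility of motives in families]{Divisibility of motives in families\\ and the motivic Ax--Katz conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the rational motives of all the fibres of a proper morphism, however singular, are divisible by a given power of the Lefschetz motive. When the total space is regular we prove a purity theorem: divisibility by the $a$-th power is decided in codimension less than $a$. For a very ample linear system with non-zero vanishing cohomology it is decided by the generic member alone. We deduce that the motivic form of the Ax--Katz theorem, for arbitrary systems of equations over arbitrary fields, is equivalent to the generalized Bloch conjecture for very general complex hypersurfaces. We also prove it unconditionally in an explicit range. This range contains all intersections of cubics in $\PP^n$ for $n\le 17$, and gives new cases of the generalized Bloch and Hodge conjectures.
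\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\noindent\textbf{Background.}
Let $Z\subset\PP^n$ be defined over a field by $r$ forms of degrees $d=d_1\ge\dots\ge d_r\geq 1$, let $U$ be its complement, and put
$$
\kappa=\left\lfloor\frac{n-d_2-\dots-d_r}{d}\right\rfloor .
$$
Over $\FF_q$ the number of points of $U$ is divisible by $q^\kappa$, by Ax and Katz \cite{Ax,Kat}. Over $\CC$ the cohomology $H^*_c(U)$ lies in the $\kappa$-th step of the Hodge filtration, by Esnault, Nori and Srinivas \cite{ENS}. Neither theorem makes any assumption on the singularities or the dimension of $Z$.

One expects algebraic cycles to explain both results. For a smooth complete intersection, the generalized Bloch conjecture predicts that $CH_j(Z)_\QQ=\QQ$ for $j<\kappa$. Triviality of these groups is known in smaller ranges, by the work of Paranjape \cite{Par}, Esnault, Levine and Viehweg \cite{ELV}, Otwinowska \cite{Ot}, and Hirschowitz and Iyer \cite{HI}. When $Z$ is singular, a statement about Chow groups is too weak: a cone has trivial $CH_0$ whatever its base. Bloch, Esnault and Levine \cite{BEL} replaced it by a decomposition of the diagonal of $U$ in motivic cohomology, and established the first step of this decomposition for hypersurfaces with $d\le n$.

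The general expectation can be phrased as follows. Let $h(W)$ be the cohomological motive with compact support of a variety $W$, with rational coefficients. Call a motive \emph{$a$-divisible} if it lies in the thick subcategory generated by the motives $h(W\times\AA^a)$.

\begin{conj}[Motivic Ax--Katz]
The motive $h(\PP^n-Z)$ is $\kappa$-divisible.
\end{conj}

This implies the two theorems above and the prediction for Chow groups. Compared with the generalized Bloch conjecture it raises a further problem, which makes sense for any family: \emph{how does divisibility pass from the good fibres to all the fibres?} Specialization of cycles does not answer this, because a singular fibre may carry cycles that do not lift.

For the first power of the Lefschetz motive much is known. Fakhruddin and Rajan \cite{FR} and Esnault \cite{Es} showed that, when the total space is regular, triviality of $CH_0$ on the generic fibre gives a congruence modulo $q$ on special fibres. Burke \cite{Bur} recently proved over $\CC$ that triviality of $CH_0$ itself passes to all fibres. For higher powers the analogous statement is false, as one sees by blowing up a point in a special fibre of a family over a curve. We solve the problem for all powers and apply the solution to the conjecture.

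\bigskip
\noindent\textbf{Purity.}
Write $M\tw j=M(j)[2j]$. Our first result says that a failure of divisibility is always visible in small codimension.

\begin{thmi}[Cor. \ref{cor:purity}]\label{A}
Let $f:Y\to X$ be a flat projective morphism of relative dimension at least $m$ between regular connected schemes of finite type over a field or over $\ZZ$. Assume that for every $j\le m$ and every point $x\in X$ of codimension at most $j$, the group $CH_j(Y_x)$ has rank one over all extensions of the residue field of $x$. Then for every $x\in X$,
$$
h(Y_x)\simeq\un\oplus\un\tw{-1}\oplus\dots\oplus\un\tw{-m}\oplus M_x
$$
where $M_x$ is $(m+1)$-divisible. In particular $CH_j(Y_x)_\QQ=\QQ$ for $j\le m$, and a fibre defined over $\FF_q$ has $1+q+\dots+q^m$ points modulo $q^{m+1}$.
\end{thmi}

Theorem \ref{thm:purity} gives a necessary and sufficient condition, without flatness, for any direct summand of the relative motive. Its bound on the codimension is optimal.

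\bigskip
\noindent\textbf{Linear systems.}
For hyperplane sections no hypothesis in positive codimension is needed.

\begin{thmi}[Th. \ref{thm:linear}]\label{B}
Let $P\subset\PP^N$ be smooth, projective and non-degenerate, with geometrically connected fibres, over a field or over $\ZZ$. Suppose that the generic hyperplane section has non-zero vanishing cohomology. If the motive of the complement of the generic hyperplane section is $a$-divisible, then the same holds for every hyperplane section.
\end{thmi}

\bigskip
\noindent\textbf{The motivic Ax--Katz conjecture.}
It follows that singularities, positive characteristic and the number of equations add nothing to the difficulty of the conjecture.

\begin{thmi}[Th. \ref{thm:equiv}]\label{C}
The motivic Ax--Katz conjecture holds for all systems of equations over all fields if and only if, for all $d\ge3$ and all $n$, a very general complex hypersurface $Z\subset\PP^n$ of degree $d$ satisfies $CH_j(Z)_\QQ=\QQ$ for $j<\lfloor n/d\rfloor$.
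\end{thmi}

In particular the prediction for hypersurfaces implies the prediction for smooth complete intersections of every multidegree. The proof of this implication goes through very singular hypersurfaces. The same reduction gives unconditional results.

\begin{thmi}[Th. \ref{thm:range} and Cor. \ref{cor:sharp}]\label{Dthm}
Let $Z\subset\PP^n$ be any subscheme, over any field, defined by forms of degrees $d=d_1\ge\dots\ge d_r$. Put $n'=n+\sum_i(d-d_i)$. Let $a\geq1$ and $k=a+r-1$. If $d\ge3$ and
$$
\binom{k+d}{d}-1\le k(n'+1-k),
$$
then $h(\PP^n-Z)$ is $a$-divisible and $CH_j(Z)_\QQ=\QQ$ for $j<a$. The motivic Ax--Katz conjecture holds when $d\le2$, when $d=3$ and $n'\le17$, and when $d=4$ and $n'\le11$.
\end{thmi}

For one smooth hypersurface this is the range of \cite{Ot}. For several equations the best condition known to us is that of \cite{HI}, which is additive in the equations:
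\begin{equation}\label{eq:additive}\tag{Intro.a}
\sum_{i=1}^r\left(\binom{a+d_i}{d_i}-1\right)\le a(n+1-a).
\end{equation}
For $r$ equations of degree $d$ and large $a$, it requires $n$ to be about $r\,a^{d-1}/d!$. Theorem \ref{Dthm} removes the factor $r$, so it is an improvement even for smooth complex complete intersections. For example, we obtain $CH_1(Z)_\QQ=\QQ$ for an intersection of four cubics in $\PP^{15}$. This is the conjectured bound, whereas \eqref{eq:additive} requires $n\ge19$. We also prove $a$-divisibility under \eqref{eq:additive} for arbitrary $Z$.

We do not prove the conjecture in full. The first hypersurfaces not covered are the cubics in $\PP^{18}$, the quartics in $\PP^{12}$ and the quintics in $\PP^{10}$.

\bigskip
\noindent\textbf{Methods.}
Theorem \ref{A} is a relative form of the iterated decomposition of the diagonal of Bloch--Srinivas, Paranjape and Laterveer \cite{BS,Par,Lat}. Over a field, Bondarko and Sosnilo \cite{BoS} developed this method into a criterion for effectivity. Our categories of divisible motives are variants of the $\delta$-effective categories of Bondarko and D\'eglise \cite{BD}, whose comparison of Borel--Moore homology with Chow groups we use. The computation on the fibre square in the proof of Theorem \ref{B} is of the kind introduced by Voisin \cite{Voi}. The reduction to one equation combines the Cayley trick with a motivic version of Hou's deduction of Katz's theorem from that of Ax \cite{Hou}. The use of linear spaces on a variety of one more dimension is due to Otwinowska \cite{Ot}.

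\section*{Detailed plan}
Section 1 recalls what we need about motives and gives the formal properties of divisibility. Section 2 proves the purity theorem and the theorem on linear systems. Section 3 reduces the motivic Ax--Katz conjecture to one equation, then to a very general one, and ends with the unconditional results.

\section*{Conventions}

\noindent\textbf{Schemes.} We let $S$ be the spectrum of a field or of $\ZZ$. Schemes are separated of finite type over $S$, except that we also pass to local rings and to field-valued points. A \emph{variety} is a separated scheme of finite type over a field; it may be reducible, non-reduced or empty. The residue field of a point $x$ is $k(x)$. By de Jong \cite[Th. 4.1, Th. 8.2]{dJ}, every integral scheme has a projective alteration with regular source.

\medskip
\noindent\textbf{Motives.} From now on Chow groups have rational coefficients. We write $\DM(X)$ for the triangulated category of constructible Beilinson motives over $X$ \cite{CD}. For $g:W\to X$ we put $h_X(W)=g_!\un_W$, and omit $X$ when it is a field. The pullback of a motive $M$ to a point $x$, or to a field $K$ over $X$, is $M_x$, or $M_K$. Thick subcategories are triangulated and closed under retracts.

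\section{Preliminaries}

\subsection{Reminders on motives}

\begin{num}\label{num:facts}
We use the six operations on $\DM$, with base change, localization, homotopy invariance and the projective bundle formula \cite{CD}. Put
$$
H^{BM}_b(W/T)=\Hom_{\DM(T)}\big(h_T(W),\un_T\tw{-b}\big).
$$
We also need the following facts.
\begin{enumerate}
\item[(M1)] \emph{Continuity} \cite[\S4.3, \S14.3]{CD}. The functor $\DM$ turns the cofiltered limits of schemes with affine transition maps that occur below into filtered colimits of categories.
\item[(M2)] \emph{Absolute purity} \cite[\S14.4]{CD}, \cite{DJK}. A quasi-projective local complete intersection morphism $g:V\to T$ of relative dimension $e$ has a fundamental class $\un_V\tw e\to g^!\un_T$. It is compatible with restriction to open subsets and with Tor-independent base change. It is an isomorphism if $V$ and $T$ are regular.
\item[(M3)] \emph{Chow groups} \cite[\S3.1]{BD}. Let $T$ be regular, with dimension function $\delta=-\codim_T$. Then $H^{BM}_b(W/T)$ is the Chow group of cycles of $\delta$-dimension $b$ on $W$, compatibly with restriction to open subsets. In particular $\Hom(\un_T,\un_T\tw j)=CH^j(T)$. This group is a direct summand of $K_0(T)_\QQ$, functorially in the regular scheme $T$ \cite[\S14.2]{CD}.
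\item[(M4)] \emph{Weights} \cite{Heb,Bon2}. For a field $K$, the category $\DM(K)$ has a bounded weight structure. Its heart consists of the retracts of sums of motives $h(T)\tw b$, with $T$ regular and projective. For every variety $W$, the motive $h(W)$ has weights $\le0$: it is obtained by extensions and retracts from objects $N[-i]$, with $N$ in the heart and $i\ge0$.
\item[(M5)] \emph{Localization of weights} \cite[Th. 4.3.2, Prop. 8.1.1]{Bon1}. A thick subcategory $\D\subset\DM(K)$ generated by objects of the heart inherits a weight structure, whose heart consists of the retracts of sums of these objects. The additive quotient of the two hearts embeds fully faithfully in $\DM(K)/\D$.
\end{enumerate}
For a motive $M$ over a field we put $CH_j(M)=\Hom(M,\un\tw{-j})$, so that $CH_j(h(W))=CH_j(W)$.
\end{num}

\begin{lm}\label{lm:lift}
Let $X$ be integral with generic point $\eta$.
\begin{enumerate}
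\item Let $W$ and $T$ be $X$-schemes, with $T$ regular and proper over $X$. Every morphism $h(W_\eta)\tw c\to h(T_\eta)\tw b$ extends to a morphism $h_X(W)\tw c\to h_X(T)\tw b$.
\item If $X$ is regular and $W\to X$ is proper and surjective, then $\un_X\to h_X(W)$ is a split monomorphism.
\end{enumerate}
\end{lm}
\begin{proof}
By adjunction and base change, the group of morphisms over $X$ in (1) is $H^{BM}_{c-b}(W\times_XT/T)$. By (M3) it surjects onto the corresponding group over any open subset of $X$. We conclude by (M1).

For (2), a zero-cycle of degree one on $W_\eta$ is a retraction at $\eta$. Extend it using (1). The extension is a retraction because $\End(\un_X)=\End(\un_\eta)=\QQ$.
\end{proof}

\subsection{Divisible motives}

\begin{df}
For $a\in\ZZ$, let $\D_a(X)$ be the thick subcategory of $\DM(X)$ generated by the motives $h_X(W)\tw{-a}$, where $W$ is any $X$-scheme. Its objects are called \emph{$a$-divisible}. A variety $W$ is $a$-divisible if $h(W)$ is.
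\end{df}

Since $h_X(\AA^1_W)=h_X(W)\tw{-1}$, we have $\D_{a+1}\subset\D_a$. The functors $g^*$ and $g_!$ preserve $\D_a$.

\begin{lm}\label{lm:points}
A motive $M$ over $X$ is $a$-divisible if and only if, for each $x\in X$, there is an extension $K/k(x)$ such that $M_K$ is $a$-divisible.
\end{lm}
\begin{proof}
Only sufficiency needs a proof. Membership in $\D_a$ is witnessed by finitely many generators, triangles and retractions, so it spreads out by (M1).

Suppose first that $X$ is the spectrum of a field. Then $M$ becomes $a$-divisible over a finitely generated subalgebra of $K$, hence over a finite extension $p:\spec L\to X$. By Lemma \ref{lm:lift}(2), $M$ is a retract of $M\otimes h(\spec L)=p_!p^*M$, which is $a$-divisible.

In general we may assume $X$ reduced. By the first case and spreading out, $j^*M$ is $a$-divisible for some dense open immersion $j$. Let $i$ be the complementary closed immersion. We conclude by noetherian induction, using the triangle $j_!j^*M\to M\to i_*i^*M$.
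\end{proof}

\begin{num}\label{num:heart}
Let $K$ be a field. Compactification, alterations, Lemma \ref{lm:lift}(2) and induction on the dimension show that $\D_a(K)$ is generated by the motives $h(T)\tw{-a}$ with $T$ regular and projective. So (M5) applies to $\D_a(K)$.
\end{num}

\begin{lm}\label{lm:chow}
Let $W$ be a variety and $M$ an $a$-divisible retract of $h(W)$. Then $CH_j(M)=0$ for $j<a$.
\end{lm}
\begin{proof}
Take a weight decomposition $M_{\le0}\to M\to M_{\ge1}$ in $\D_a$. The second map is zero by (M4), so $M$ is a retract of $M_{\le0}$. It therefore suffices to show that
$$
\Hom\big(h(T)\tw{-a}[-i],\un\tw{-j}\big)=0
$$
for $T$ regular and projective and $i\ge0$. For $i>0$ this is the orthogonality of weights. For $i=0$ the group is $CH_{j-a}(T)=0$.
\end{proof}

For a closed immersion $i:T\to Y$ we put $\Gamma_T=i_*i^!\un_Y$.

\begin{lm}\label{lm:support}
Let $Y$ be regular and let $T\subset Y$ be closed of codimension at least $a\ge0$. Then $\Gamma_T$ is $a$-divisible.
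\end{lm}
\begin{proof}
We argue by induction on $\dim T$, for all $Y$ and $a$ at once. Give $T$ its reduced structure and choose a dense regular open subset $V\subset T$. Let $j_\alpha:V_\alpha\to Y$ be its connected components, of codimensions $c_\alpha\ge a$. By (M2) there is a triangle
$$
\Gamma_{T-V}\to\Gamma_T\to\bigoplus_\alpha j_{\alpha*}\un\tw{-c_\alpha}.
$$
By induction it is enough to show that $j_{\alpha*}\un$ lies in $\D_0(Y)$.

Let $p:T'\to Y$ be a regular projective alteration of the closure of $V_\alpha$, and let $j':V'\to T'$ be the inverse image of $V_\alpha$. By Lemma \ref{lm:lift}(2), $j_{\alpha*}\un$ is a retract of $p_*j'_*\un$. The motive $j'_*\un$ is the cone of $\Gamma_{T'-V'}\to\un_{T'}$. As $\dim(T'-V')<\dim T$, it lies in $\D_0(T')$ by induction. Finally $p_*=p_!$.
\end{proof}

\subsection{Divisible varieties}

\begin{num}\label{num:rules}
Divisibility of varieties obeys the following rules.
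\begin{enumerate}
\item[(R1)] If $Z\subset W$ is closed and two of $Z$, $W$, $W-Z$ are $a$-divisible, so is the third.
\item[(R2)] If all fibres of $W\to B$ are $a$-divisible, so is $W$.
\item[(R3)] If $E\to W$ is a torsor under a vector bundle of rank $c$, then $E$ is $(a+c)$-divisible if and only if $W$ is $a$-divisible.
\item[(R4)] If $E\to W$ is a $\GG$-torsor, then $E$ is $a$-divisible if and only if $W$ is.
\item[(R5)] Let $V_1,\dots,V_r$ be open in $W$. The unions $\bigcup_{i\in I}V_i$ are $a$-divisible for all $I\neq\varnothing$ if and only if the intersections $\bigcap_{i\in I}V_i$ are $a$-divisible for all $I\ne\varnothing$.
\end{enumerate}
Rule (R1) is localization, (R2) follows from Lemma \ref{lm:points}, and (R3) from $h(E)=h(W)\tw{-c}$. For (R4) use the triangle $h(E)\to h(W)\tw{-1}\to h(W)$. One direction is clear. Conversely, if $E$ is $a$-divisible and $W$ is $b$-divisible with $b<a$, the triangle shows that $W$ is $(b+1)$-divisible. Rule (R5) follows by induction on $|I|$, because the motive of a union is a successive extension of shifts of the motives of the intersections, each occurring once.
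\end{num}

\begin{lm}\label{lm:complement}
Let $Z\subset\PP^n_K$ be closed, $\xi$ the hyperplane class, and $1\le a\le n+1$. Then $\PP^n-Z$ is $a$-divisible if and only if
$$
\alpha=(\xi^j)_j:\bigoplus_{0\le j<a}\un\tw{-j}\to h(Z)
$$
is a split monomorphism with $a$-divisible complement. In that case $CH_j(Z)=\QQ$ for $0\le j<a$.
\end{lm}
\begin{proof}
By the projective bundle formula, $\PP^n-Z$ is $a$-divisible if and only if the cone of $\alpha$ is. Assume this holds.

We claim that $\dim Z\ge a-1$. Otherwise, after extending $K$, the scheme $Z$ misses a linear subspace of codimension $a-1$, so $\xi^{a-1}$ vanishes on $Z$. Then $\un\tw{1-a}=h(\AA^{a-1})$ is a retract of a shift of the cone. It is thus $a$-divisible, which contradicts Lemma \ref{lm:chow}.

Hence $Z$ carries a $j$-cycle of degree one for each $j<a$. Over a field there are no non-zero maps $\un\tw{-i}\to\un\tw{-j}$ for $i\neq j$, so these cycles define a retraction of $\alpha$. The last assertion follows from Lemma \ref{lm:chow}.
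\end{proof}

\begin{rem}\label{rem:real}
Over $\FF_q$, the eigenvalues of Frobenius on $H^*_c(W_{\bar\FF_q},\QQ_\ell)$ are algebraic integers \cite[XXI, 5.2.2]{SGA7}. So those on the $\ell$-adic realization of an $a$-divisible motive are divisible by $q^a$, and the trace formula gives the congruences of the introduction. Likewise the Hodge realization of an $a$-divisible motive over $\CC$ lies in $F^a$.
\end{rem}

\section{Divisibility in families}

\subsection{The purity theorem}

\begin{thm}\label{thm:purity}
Let $f:Y\to X$ be proper with $Y$ regular, let $M$ be a retract of $h_X(Y)$, and let $a\ge0$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] For every $j<a$ and every point $y\in Y$ of codimension $j$, we have $CH_j(M_{k(y)})=0$.
\item[(ii)] The motive $M$ is $a$-divisible.
\item[(iii)] For every field $K$ over $X$, the motive $M_K$ is $a$-divisible.
\item[(iv)] For every field $K$ over $X$ and every $j<a$, we have $CH_j(M_K)=0$.
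\end{enumerate}
\end{thm}
\begin{proof}
The implications (ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(i) are clear, and (iii)$\Rightarrow$(iv) is Lemma \ref{lm:chow}. Assume (i).

The inclusion $M\to f_*\un_Y$ is adjoint to a morphism $u:f^*M\to\un_Y$. Choose a closed subset $T\subset Y$ that is minimal among those for which $u$ factors through $\Gamma_T\to\un_Y$. Let $v:f^*M\to\Gamma_T$ be such a factorization. We claim that $T$ has codimension at least $a$.

Suppose that a generic point $y$ of $T$ has codimension $j<a$. By (M2), the restriction of $\Gamma_T$ to a regular connected neighbourhood $V$ of $y$ in $T$ is $\un_V\tw{-j}$. The restriction of $v$ to $y$ thus lies in $CH_j(M_{k(y)})=0$. By (M1) we may shrink $V$ so that $v|_V=0$. Then $v$ vanishes on the open subset $Y-(T-V)$, so it factors through $\Gamma_{T-V}$. This contradicts the minimality of $T$.

By adjunction, the inclusion of $M$ in $f_*\un_Y$ factors through $f_*\Gamma_T$. So $M$ is a retract of $f_*\Gamma_T=f_!\Gamma_T$, which is $a$-divisible by Lemma \ref{lm:support}.
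\end{proof}

\begin{cor}\label{cor:purity}
Let $f:Y\to X$ be a projective surjective morphism of regular connected schemes whose generic fibre has dimension at least $m$. Let $\xi$ be the class of an $f$-ample line bundle. The powers of $\xi$ give a decomposition
$$
h_X(Y)=\un\oplus\dots\oplus\un\tw{-m}\oplus M .
$$
The motive $M$ is $(m+1)$-divisible if and only if $CH_j(Y\times_X\spec k(y))=\QQ$ for every $j\le m$ and every $y\in Y$ of codimension $j$. In particular Theorem \ref{A} holds.
\end{cor}
\begin{proof}
For $i\le m$ choose an $i$-cycle of degree one on the generic fibre. Extend it to $z_i:h_X(Y)\to\un_X\tw{-i}$ by Lemma \ref{lm:lift}(1). The composite $z_i\circ\xi^j$ lies in $CH^{j-i}(X)$. It is $0$ for $j<i$ and $1$ for $j=i$. The matrix of these composites is therefore invertible, and this gives the decomposition.

For a field $K$ over $X$ and $j\le m$ we obtain $CH_j(Y_K)=\QQ\oplus CH_j(M_K)$. So the criterion is that of Theorem \ref{thm:purity}. If $f$ is flat, a point of codimension $j$ in $Y$ maps to a point of codimension at most $j$ in $X$. Theorem \ref{A} follows, using Lemma \ref{lm:chow} and Remark \ref{rem:real}.
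\end{proof}

\begin{ex}
The points of codimension $a-1$ cannot be left out of Theorem \ref{thm:purity}(i), even for flat families. Let $Y_1\to\AA^1$ be the blow-up of $\PP^1\times\AA^1$ at a rational point above $0$. Its motive has the summand $h_{\AA^1}(\{0\})\tw{-1}$. So the motive of $Y_1^j\to\AA^j$ has the summand $M=h_{\AA^j}(\{0\})\tw{-j}$. This motive vanishes in codimension less than $j$, but it is not $(j+1)$-divisible.
\end{ex}

\subsection{Linear systems}

\begin{num}\label{num:linear}
Let $P\subset\PP^N_S$, with $N\ge2$, be a closed subscheme, smooth over $S$, with geometrically connected fibres of dimension $n\ge1$. Assume that no fibre lies in a hyperplane. Let $X$ be the dual projective space, $\eta$ its generic point, and $Y\subset P_X=P\times_SX$ the universal hyperplane section. Then $Y\to X$ is a flat local complete intersection morphism, and $Y\to P$ is a projective bundle. So $Y$ is regular and connected. Put
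$$
A=h_X(P_X),\qquad B=h_X(Y),
$$
and let $\rho:A\to B$ be the restriction. For a field $K$ over $X$, the variety $P_K-Y_K$ is $a$-divisible if and only if $\rho_K$ is invertible in $\DM(K)/\D_a(K)$. We consider the condition:
\begin{enumerate}
\item[(V)] the morphism $\rho_\eta$ has no section.
\end{enumerate}
It holds as soon as $H^{n-1}(P_{\bar\eta},\QQ_\ell)\to H^{n-1}(Y_{\bar\eta},\QQ_\ell)$ is not surjective, that is, as soon as the vanishing cohomology is non-zero.
\end{num}

\begin{lm}\label{lm:rankone}
The subspace $\rho\circ\Hom(B,A)$ of $\End(B)$ has codimension at most one.
\end{lm}
\begin{proof}
Put $V=Y\times_XP_X=Y\times_SP$ and $W=Y\times_XY$, viewed over their second factors. By adjunction,
$$
\Hom(B,A)=H^{BM}_0(V/P_X),\qquad \End(B)=H^{BM}_0(W/Y),
$$
and composition with $\rho$ is base change along $Y\to P_X$.

Let $W^\circ$ be the complement of the diagonal in $W$. The kernel of $H^{BM}_0(W/Y)\to H^{BM}_0(W^\circ/Y)$ is a quotient of $H^{BM}_0(Y/Y)=\QQ$. So it is enough to prove that
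$$
\varphi:H^{BM}_0(V/P_X)\to H^{BM}_0(W^\circ/Y)
$$
is surjective.

Two distinct points impose independent conditions on hyperplanes. Hence $W^\circ$ is a $\PP^{N-2}$-bundle over the complement of the diagonal in $P\times_SP$, and its tautological class comes from $X$. In particular $W^\circ$ is regular, as is $V$. The morphism $V\to P_X$ is flat, so its fundamental class induces that of $W^\circ\to Y$. By (M2), $\varphi$ is therefore identified with the pullback
$$
CH^{n-1}(V)\to CH^{n-1}(W^\circ).
$$
By localization and the projective bundle formula, the ring $CH^*(W^\circ)$ is generated by classes from $P\times_SP$ and from $X$. Both projections factor through $V$, so the pullback is surjective.
\end{proof}

\begin{lm}\label{lm:spec}
If $e\in\End(A)$ satisfies $e_\eta=0$, then $e_x=0$ for every $x\in X$.
\end{lm}
\begin{proof}
Put $Q=P\times_SP\times_SX$. Since $P$ is smooth and proper, $\End(A)=CH^n(Q)$, compatibly with base change on $X$. By (M3) it is enough to prove the following. If $Q$ is smooth over a regular local ring $R$, a class in $K_0(Q)_\QQ$ that vanishes on the generic fibre vanishes on the closed fibre.

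If $R$ is a discrete valuation ring, the class is a direct image from the closed fibre. Its restriction to that fibre is zero, because the normal bundle is trivial. In general, let $t$ be part of a regular system of parameters. Applying the previous case to $R_{(t)}$ shows that the class vanishes on the generic fibre over $R/t$. We conclude by induction on $\dim R$.
\end{proof}

\begin{thm}\label{thm:linear}
In the situation of \ref{num:linear}, assume (V). If $P_\eta-Y_\eta$ is $a$-divisible, then $P_K-Y_K$ is $a$-divisible for every field $K$ over $X$.
\end{thm}
\begin{proof}
The motives $A_\eta$ and $B_\eta$ lie in the heart of the weight structure, and $\rho_\eta$ is invertible modulo $\D_a$. By (M5) and \ref{num:heart}, there are a morphism $s_0:B_\eta\to A_\eta$ and a regular projective $k(\eta)$-scheme $T_0$ such that $1-\rho_\eta s_0$ and $1-s_0\rho_\eta$ both factor through $h(T_0)\tw{-a}$.

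Extend the components of $T_0$ to integral projective $X$-schemes. Let $T$ be the disjoint union of regular projective alterations of these. By Lemma \ref{lm:lift}(2), $h(T_0)$ is a retract of $h(T_\eta)$, so we may replace $T_0$ by $T_\eta$. The schemes $P_X$, $Y$ and $T$ are regular and proper over $X$, so Lemma \ref{lm:lift}(1) extends all the morphisms involved to $X$. We obtain $s:B\to A$, $t\in\End(B)$ and $t'\in\End(A)$ such that $t$ and $t'$ factor through $h_X(T)\tw{-a}$ and
$$
(\rho s+t)_\eta=1,\qquad (s\rho+t')_\eta=1 .
$$

If $t$ belonged to $\rho\circ\Hom(B,A)$, the first equality would give a section of $\rho_\eta$, contrary to (V). By Lemma \ref{lm:rankone}, $t$ therefore spans $\End(B)$ modulo this subspace. Hence
$$
1_B=\rho s_1+\lambda t
$$
for some $s_1:B\to A$ and $\lambda\in\QQ$. This equality holds over all of $X$. So for every $x\in X$ the morphism $\rho_x$ has a right inverse modulo $\D_a$.

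By Lemma \ref{lm:spec}, the second equality gives $s_x\rho_x+t'_x=1$. So $\rho_x$ also has a left inverse modulo $\D_a$, and its cone is $a$-divisible. The same then holds over every extension of $k(x)$.
\end{proof}

\begin{ex}
Condition (V) cannot be dropped. The complement of a smooth plane conic is $2$-divisible, while the complement of two distinct lines is not.
\end{ex}

\section{The motivic Ax--Katz conjecture}

\subsection{Reduction to one equation}

\begin{df}
Let $\dd=(d_1,\dots,d_r)$ with $d=d_1\ge\dots\ge d_r\ge1$. We write $\AK(n,\dd,a)$ for the following assertion: for every field $K$ and all forms $f_1,\dots,f_r$ of degrees $d_1,\dots,d_r$ in $n+1$ variables, possibly zero, the variety $\PP^n_K-V(f_1,\dots,f_r)$ is $a$-divisible. For $r=1$ we write $\AK(n,d,a)$.
\end{df}

We denote by $D(f)$ the complement of $V(f)$ in projective space, and by $\hat D(f)$ its complement in affine space. The second is a $\GG$-torsor over the first.

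\begin{prop}\label{prop:reduction}
Put $e=\sum_i(d-d_i)$. Then $\AK(n+e,d,k)$ implies $\AK(n,\dd,k-r+1)$.
\end{prop}
\begin{proof}
Put $a=k-r+1$. We first treat forms $F_1,\dots,F_s$ of degree $d$ on $\PP^{n+e}$, with $1\le s\le r$. Let
$$
E=\Big\{(\lambda,x)\in\AA^s\times\PP^{n+e}\ \Big|\ \sum_i\lambda_iF_i(x)\ne0\Big\}.
$$
The fibres of $E\to\AA^s$ are $k$-divisible by assumption, so $E$ is $k$-divisible by (R2). Over $U=\bigcup_iD(F_i)$, the $F_i$ define a surjection $\mathcal O^s\to\mathcal O(d)$. It makes $E$ a torsor under a vector bundle of rank $s-1$ over a $\GG$-torsor over $U$. By (R3) and (R4), $U$ is $(k-s+1)$-divisible, hence $a$-divisible. This applies to every subfamily of the $F_i$, so (R5) gives:
\begin{equation}\label{eq:prod}\tag{$*$}
D(F_1\cdots F_s)\ \text{ is $a$-divisible.}
\end{equation}

Now let $f_1,\dots,f_r$ be forms of degrees $\dd$ on $\PP^n$. Introduce $e$ new variables $y_{ij}$, with $1\le j\le d-d_i$, and put $m_i=\prod_jy_{ij}$. Given a non-empty subset $I\subset\{1,\dots,r\}$, consider the forms
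$$
f_i\,m_i\quad(i\in I),\qquad\qquad y_{i1}^{d_i}\,m_i\quad(i\notin I,\ d_i<d).
$$
There are at most $r$ of them, and all have degree $d$. If $F$ is their product, then
$$
\hat D(F)=\hat D\Big(\prod_{i\in I}f_i\Big)\times\GG^e .
$$
By \eqref{eq:prod} and (R4), $\bigcap_{i\in I}D(f_i)$ is $a$-divisible. As $I$ is arbitrary, (R5) shows that $\bigcup_iD(f_i)$ is $a$-divisible.
\end{proof}

\begin{num}\label{num:lossless}
This reduction takes the conjectured bound to the conjectured bound, because
$$
\left\lfloor\frac{n+e}{d}\right\rfloor-r+1=\left\lfloor\frac{n-d_2-\dots-d_r}{d}\right\rfloor=\kappa .
$$
\end{num}

\subsection{Covering by linear spaces}

\begin{prop}\label{prop:cover}
Suppose that, over every algebraically closed field, every subscheme of $\PP^{n+1}$ defined by forms of degrees $\dd$ (possibly zero) contains an $a$-plane through each of its closed points. Then $\AK(n,\dd,a)$ holds.
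\end{prop}
\begin{proof}
The complement of $V(f_1,\dots,f_r)$ is stratified by the varieties
$$
U_{i,f}=\{f_i\ne0,\ f_{i+1}=\dots=f_r=0\}\subset\PP^n .
$$
By (R1) it is enough to treat one of them. It may be singular, so we work with the universal family.

Fix $i$ and a field $K$. Let $C$ be the affine space over $K$ of all tuples $f=(f_i,\dots,f_r)$, and let $\mathcal U\subset C\times\PP^n$ be the family of the $U_{i,f}$. It is open in a vector bundle over $\PP^n$, hence regular and connected. Let $t$ be a new coordinate and put
$$
H_f=\{t^{d_i}=f_i,\ f_{i+1}=\dots=f_r=0\}\subset\PP^{n+1}.
$$
Let $\mathcal I$ be the scheme of triples $(f,\Lambda,p)$, where $\Lambda\subset H_f$ is an $a$-plane and $p\in\Lambda$ satisfies $t(p)\ne0$.

Forgetting $\Lambda$ is a proper map onto the family of the $H_f\cap\{t\ne0\}$; it is surjective by hypothesis. Forgetting the coordinate $t$ is a finite surjective map from that family to $\mathcal U$. By Lemma \ref{lm:lift}(2), $h_C(\mathcal U)$ is therefore a retract of $h_C(\mathcal I)$.

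On the other hand, each fibre of the map that forgets $p$ is empty or an affine space of dimension $a$. So $h_C(\mathcal I)$ is $a$-divisible by Lemma \ref{lm:points}. Hence $h_C(\mathcal U)$ is $a$-divisible, and so are its fibres $h(U_{i,f})$.
\end{proof}

\begin{num}\label{num:DM}
We recall a theorem of Debarre and Manivel \cite[Th. 2.1]{DM}. Let $e_1,\dots,e_s\ge2$ and $l\geq 0$. Suppose that
$$
(l+1)(m-l)\ge\sum_{i=1}^s\binom{e_i+l}{l}\qquad\text{and}\qquad m\ge2l+s .
$$
Then a general complex complete intersection of degrees $e_1,\dots,e_s$ in $\PP^m$ contains an $l$-plane. The incidence scheme is proper over the space of equations, which is irreducible over $\ZZ$. So the conclusion holds for arbitrary forms of these degrees over any algebraically closed field.
\end{num}

\begin{lm}\label{lm:planes}
The hypothesis of Proposition \ref{prop:cover} holds for $a\ge1$ in each of the following cases:
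\begin{enumerate}
\item $r=1$, $d\le2$ and $a\le n/d$;
\item $d\ge3$ and inequality \eqref{eq:additive} holds.
\end{enumerate}
\end{lm}
\begin{proof}
Expand the equations in affine coordinates centred at the given point. The $i$-th equation has homogeneous components of degrees $1,\dots,d_i$. We need an $(a-1)$-plane in $\PP^n$ on which all these components vanish.

In case (1), the linear component vanishes on a vector space of dimension $n$. A quadratic form on that space has a totally isotropic subspace of dimension $\lfloor n/2\rfloor$. This proves (1).

In case (2), put $m=n-r$ and $l=a-1$. There are $s=\sum_i(d_i-1)$ components of degree at least $2$; call their degrees $e_1,\dots,e_s$. Since $\sum_{c=0}^{d_i}\binom{c+l}{l}=\binom{a+d_i}{d_i}$, inequality \eqref{eq:additive} is equivalent to
$$
m-l\ \ge\ \frac1a\sum_{i=1}^s\binom{e_i+l}{l}.
$$
This is the first condition of \ref{num:DM}. The degrees $2$ and $3$ both occur among the $e_i$, and each contributes at least $(a+1)/2$ to the right-hand side. Every other degree contributes at least $1$. So $m-l\ge(a+1)+(s-2)=l+s$, which is the second condition. It remains to apply \ref{num:DM} on a subspace $\PP^m$ where the $r$ linear components vanish.
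\end{proof}

\subsection{Main results}

\begin{thm}\label{thm:equiv}
Let $d\ge3$, $n\ge2$ and $1\le a\le n$. Let $Z\subset\PP^n_\CC$ be a hypersurface of degree $d$ whose coefficients are algebraically independent over $\QQ$. Then $\AK(n,d,a)$ holds if and only if $CH_j(Z)=\QQ$ for $0\le j<a$. Consequently Theorem \ref{C} holds.
\end{thm}
\begin{proof}
Necessity follows from Lemma \ref{lm:complement}. For sufficiency we apply \ref{num:linear} with $S=\spec\ZZ$ and $P=\PP^n_\ZZ$ in its $d$-th Veronese embedding. Then $Z=Y_\eta\otimes\CC$ for an embedding of $k(\eta)$ in $\CC$.

Every finitely generated extension $K$ of $k(\eta)$ embeds in $\CC$ over $k(\eta)$, and rational Chow groups inject under field extension. So $CH_j(Y_K)=\QQ$ for $j<a$. Corollary \ref{cor:purity}, applied to $Y_\eta\to\spec k(\eta)$, and Lemma \ref{lm:complement} show that $\PP^n_\eta-Y_\eta$ is $a$-divisible.

The primitive Betti number of $Y_\eta$ is $\big((d-1)^{n+1}+(-1)^{n+1}(d-1)\big)/d$. It is positive, so (V) holds. Theorem \ref{thm:linear} then shows that $D(f)$ is $a$-divisible for every non-zero form $f$ of degree $d$ over every field. For $f=0$ the variety $D(f)$ is empty. This proves $\AK(n,d,a)$.

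For $d\le2$, the assertion $\AK(n,d,\lfloor n/d\rfloor)$ holds by Proposition \ref{prop:cover} and Lemma \ref{lm:planes}(1). So the hypothesis of Theorem \ref{C} gives the conjecture for one equation of any degree. The general case follows from Proposition \ref{prop:reduction} and \ref{num:lossless}.
\end{proof}

\begin{thm}\label{thm:range}
Let $d\ge3$ and $a\ge1$. Put $n'=n+\sum_i(d-d_i)$ and $k=a+r-1$. Then $\AK(n,\dd,a)$ holds under either of the following conditions:
\begin{enumerate}
\item $\displaystyle\sum_{i=1}^r\left(\binom{a+d_i}{d_i}-1\right)\le a(n+1-a)$;
\item $\displaystyle\binom{k+d}{d}-1\le k(n'+1-k)$.
\end{enumerate}
Every subscheme $Z\subset\PP^n$ defined by forms of degrees $\dd$ then has $CH_j(Z)=\QQ$ for $0\le j<a$.
\end{thm}
\begin{proof}
Case (1) follows from Proposition \ref{prop:cover} and Lemma \ref{lm:planes}(2). Under condition (2), case (1) gives $\AK(n',d,k)$, and we apply Proposition \ref{prop:reduction}. In both cases $a\le n$, since by Lemma \ref{lm:chow} a non-empty open subset of $\PP^n$ is not $(n+1)$-divisible. The last assertion is then Lemma \ref{lm:complement}.
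\end{proof}

\begin{cor}\label{cor:sharp}
The motivic Ax--Katz conjecture holds if $d\le2$, if $d=3$ and $n'\le17$, and if $d=4$ and $n'\le11$.
\end{cor}
\begin{proof}
By Proposition \ref{prop:reduction} and \ref{num:lossless}, it is enough to prove $\AK(n',d,k)$ for $k=\lfloor n'/d\rfloor\geq1$. The case $d\le2$ was treated in the proof of Theorem \ref{thm:equiv}. For $d\ge3$ it suffices to check the inequality of Theorem \ref{thm:range}(2) at $n'=dk$. For $d=3$ and $k=1,\dots,5$ it reads
$$
3\le3,\qquad 9\le10,\qquad 19\le21,\qquad 34\le36,\qquad 55\le55 .
$$
For $d=4$ and $k=1,2$ it reads $4\le4$ and $14\le14$.
\end{proof}

\begin{ex}
Let $Z$ be an intersection of $r\le5$ cubics in $\PP^{15}$, over any field. Then $\kappa=6-r$, and Corollary \ref{cor:sharp} gives $CH_j(Z)=\QQ$ for $j\le5-r$. For $r=2,3,4$, condition \eqref{eq:additive} gives these equalities only in $\PP^n$ with $n\ge20$, $21$, $19$ respectively.

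If $Z$ is a smooth complex complete intersection in the range of Corollary \ref{cor:sharp}, the triviality of $CH_j(Z)$ for $j<\kappa$ implies that its primitive cohomology is supported in codimension $\kappa$ \cite{Par,Lat}. This is the coniveau predicted by the generalized Hodge conjecture.
\end{ex}

\end{document}
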